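\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathfrak{M}}

\begin{document}

\begin{center}
\Large Partitions with prescribed sum of reciprocals: \\ the number of parts
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\noindent
By a theorem of Graham, every large integer $n$ is a sum of distinct positive integers whose reciprocals add up to $1$. We show that $O(\log\log n)$ summands suffice, which is best possible. Moreover, every number of summands from there up to $1-o(1)$ times the maximum occurs. We prove this in the setting of Graham's polynomial conjecture: $n$ is written as $f(a_1)+\ldots+f(a_k)$ for an integer-valued polynomial $f$, the reciprocals of the $a_i$ add up to a given rational $\frac pq$, and $k$ is prescribed subject to a necessary congruence. The result is uniform in $q$, and yields near-optimal thresholds for every $f$.

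\section{Introduction and overview of results}
Throughout, $f$ is an integer-valued polynomial of degree $d\ge1$ with leading coefficient $c>0$. For a positive rational $\alpha$, an $(f,\alpha)$-partition of a positive integer $n$ with $k$ parts is a set of $k$ distinct positive integers $a_1,\ldots,a_k$ such that
$$f(a_1)+\ldots+f(a_k)=n\qquad\text{and}\qquad\frac1{a_1}+\ldots+\frac1{a_k}=\alpha.$$
With $g$ the greatest common divisor of the integers $f(x)-f(0)$, this forces
\begin{equation}\label{cong}
n\equiv kf(0)\pmod g.
\end{equation}
We write $n_{f,\alpha,m}$ for the least integer from which on every $n$ has an $(f,\alpha)$-partition with all parts at least $m$, and we put $n_{f,\alpha}:=n_{f,\alpha,1}$. We also set
$$\lambda(\alpha):=\frac{e^{(d+1)\alpha}-1}{(d+1)(e^\alpha-1)^{d+1}}.$$

For $f(x)=x$, Graham \cite{gr} proved that $n_{f,1}=78$ and that $n_{f,\alpha,m}$ always exists. Van Doorn \cite{wvd} made this quantitative, with the bound $n_{f,p/q}=o(q\log^3q)$ for $\frac pq$ in a compact subset of $(0,\infty)$ and an asymptotic formula for $n_{f,\alpha,m}$. Graham conjectured that his theorem extends to every $f$ without a fixed prime divisor; see also \cite{eg}. Alekseyev \cite{al} settled $f(x)=x^2$ with $\alpha=1$, and an AI-generated proof of the general conjecture, prompted by Price, was announced in 2026 on \cite[Problem 283]{ep}. We do not use that proof, and we claim no priority for the qualitative statement.

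Our subject is the number of parts. Graham's induction uses on the order of $\log n$ parts, and we know of no smaller bound in the literature, while an easy argument shows that $\gg\log\log n$ parts are needed. Without the condition on $\sum f(a_i)$, the corresponding question goes back to Erd\H{o}s \cite{er}. It was recently answered by OpenAI \cite{oai}, with a simplified proof by Bloom and van Doorn \cite{bvd}: every $\frac pq\in(0,1)$ is a sum of $O(\log\log q)$ distinct unit fractions. These proofs offer no way to prescribe the sum of the denominators.

Our main result is Theorem \ref{main} in Section \ref{prescribed}. Let $\alpha=\frac pq\in[\epsilon,\epsilon^{-1}]$ and let $n\ge q^{d+\epsilon}$ be large. We show that an $(f,\alpha)$-partition of $n$ with exactly $k$ parts exists for every $k$ which satisfies \eqref{cong} and
\begin{equation}\label{range}
C\log\log n\le k\le(1-\epsilon)\left(\frac{n}{c\lambda(\alpha)}\right)^{1/(d+1)},
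\end{equation}
where $C$ depends only on $f$ and $\epsilon$. The lower limit is optimal apart from the value of $C$, and the upper limit apart from the $\epsilon$. In Graham's original setting this means that every $k$ between $C\log\log n$ and $(1-\epsilon)\sqrt{2n(e-1)/(e+1)}$ occurs.

With a larger lower limit in \eqref{range}, the theorem remains valid down to $n\ge q^d(\log n)^{d+1+\epsilon}$. It also makes the smallest part asymptotically as large as possible. In Section \ref{thresholds} we deduce, for all $f$ without a fixed prime divisor,
$$n_{f,p/q}\le q^d(\log q)^{d+1+o(1)}\qquad\text{and}\qquad n_{f,\alpha,m}\sim\frac{c\,(e^{(d+1)\alpha}-1)}{d+1}\,m^{d+1}.$$
Here the exponent of $\log q$ cannot be lowered.

The main new idea is in Section \ref{few}. The short representations from Section \ref{short} have denominators about which we know almost nothing. We nest two of them, depending on parameters $u$ and $v$, in such a way that the sum of $f$ over all denominators takes the form
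$$\beta u^Ev^E+\phi_0(u)+\sum_{j<E}u^j\psi_j(v).$$
The functions $\phi_0$ and $\psi_j$ are unknown. But the Cauchy--Schwarz inequality removes $\phi_0$, and Weyl's inequality is insensitive to the $\psi_j$. The circle method therefore applies, and a bounded number of these representations suffices to hit $n$ exactly.

Our notation follows \cite{wvd}. For a finite set $A$ of positive integers, $\sum f(A)$ and $\sum A^{-1}$ stand for $\sum_{a\in A}f(a)$ and $\sum_{a\in A}\frac1a$, and $MA:=\{Ma:a\in A\}$. We write $e(x):=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$. The letter $\ell$ always denotes a prime. Implied constants may depend on $f$ and on any parameter that has been declared fixed. Since $d!f$ has integer coefficients, $f$ is periodic modulo $R$ with period $d!R$. We often use partial fractions: if $v_1,\ldots,v_r$ are pairwise coprime, then a fraction with denominator $v_1\cdots v_r$ is a sum of $r$ fractions, of arbitrary sign, with denominators $v_1,\ldots,v_r$.

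\section{Short sums of unit fractions}\label{short}
This section supplies the representations from which our partitions are assembled. Lemma \ref{digit}, the digit expansion in Lemma \ref{tiny} and the greedy reduction in Lemma \ref{rep} follow \cite{bvd}, which builds on \cite{oai}. We need distinct denominators of polynomial size, and a version for sums of several rationals, so we give complete proofs. In this section $b$ is a sufficiently large integer, implied constants are absolute, and
$$h:=\left\lfloor\frac{\log b}{10\log\log b}\right\rfloor,\qquad B:=2^h.$$

\begin{lemma}\label{digit}
There is a positive integer $N\le b$ such that, for every integer $z\in[0,B]$, the fraction $\frac zN$ is a sum of at most $30$ unit fractions, not necessarily distinct, with denominators at most $b$.
\end{lemma}

\begin{proof}
Let $P\le h^{2h}\le b^{1/5}$ be the product of the first $h$ primes, and put $N:=P^2$. Call a prime $\ell\le B$ good if the $B$ divisors of $P$ occupy more than $B^{3/4}$ residue classes modulo $\ell$, and bad otherwise. By Cauchy--Schwarz, a bad prime divides $x-y$ for at least $B^{5/4}-B$ ordered pairs of distinct divisors $x,y$ of $P$. Each such difference has at most $\log_2P$ prime factors, so there are at most $2B^{3/4}\log_2P\le B^{4/5}$ bad primes.

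Let $\ell$ be good and let $\mathcal D$ be the set of occupied classes. For $\ell\nmid j$ we have the standard bound $\big|\sum_{x,y\in\mathcal D}e(jxy/\ell)\big|\le\sqrt\ell\,|\mathcal D|$. Hence the number of solutions of $N+x_1y_1+\ldots+x_4y_4\equiv0\pmod\ell$ in $\mathcal D$ is at least $|\mathcal D|^8/\ell-\ell^2|\mathcal D|^4>0$. So there are divisors $x_i,y_i$ of $P$ and an integer $w\le5N$ with $N+\sum x_iy_i=\ell w$. Then
$$\frac\ell N=\frac1w+\sum_{i=1}^4\frac{x_iy_i}{Nw}$$
is a sum of five unit fractions with denominators at most $5N^2$.

By Vinogradov's theorem \cite[Chapter 3]{va}, an odd integer in $[B/8,B]$ is a sum of three primes in $\gg B^2/\log^3B$ ways. At most $3B^{9/5}$ of these involve a bad prime. Every integer in $[B/2,B]$ is therefore a sum of at most six good primes. For $1\le z\le B$ we apply this to a multiple $2^jz\in[B/2,B]$ and divide by $2^j$. The resulting denominators are at most $5BN^2\le b$.
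\end{proof}

\begin{lemma}\label{tiny}
For every rational $\gamma\in[0,b^{-2}]$ with denominator $t\le b^{20}$ there is a set $S\subseteq[1,b^{43}]$ with $\sum S^{-1}=\gamma$ and $|S|\ll\log\log b$.
\end{lemma}

\begin{proof}
Let $J\ll\log\log b$ be minimal with $B^J>t$. As $\gamma NB\le1$, we have $\gamma NB^{J+1}=z+z'/t$ with integers $0\le z\le B^J$ and $0\le z'<t$. That is,
$$B\gamma=\frac z{NB^J}+\frac{z'}{tNB^J}.$$
Expand $z$ and $z'$ in base $B$ and apply Lemma \ref{digit} to each digit. This writes $\gamma$ as a sum of at most $60(J+1)$ fractions $\frac1{Bx}$ with $x\le b^{42}$.

We now replace these denominators $Bx$, one at a time, by a pair $(1+2^j)Bx$, $(1+2^{-j})Bx$ with $1\le j\le h$. This preserves the sum of reciprocals. The $h$ possible pairs are disjoint and $h>120(J+1)$, so we can always pick a pair that avoids all earlier pairs.
\end{proof}

\begin{lemma}\label{rep}
Let $\gamma\in[\frac1b,\frac14]$ be a sum of $r\le b$ rationals of arbitrary sign, each with denominator at most $b$. Then there is a set $S\subseteq[1,b^{46}]$ with $\sum S^{-1}=\gamma$ and $|S|\ll r\log\log b$, such that all elements of $S\cap[1,b]$ are odd. For $r=1$ we may also require that $|S|$ depends only on $b$.
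\end{lemma}

\begin{proof}
Put $\gamma_0:=\gamma$. Given $\gamma_i$, let $x_i$ be the odd integer in $[\gamma_i^{-1}+1,\gamma_i^{-1}+3)$ and put $\gamma_{i+1}:=\gamma_i-\frac1{x_i}$. Then
$$\frac{\gamma_i^2}2\le\gamma_{i+1}<\frac{3\gamma_i^2}{1+3\gamma_i}<\frac1{x_i}.$$
So the $x_i$ are distinct and $3\gamma_{i+1}\le(3\gamma_i)^2$. Stop at the first $j$ with $\gamma_j\le b^{-4}$. Then $j\ll\log\log b$ and $\gamma_j\ge\frac12b^{-8}$, while $x_0\cdots x_{j-1}\le6^j(3\gamma_{j-1})^{-2}\le b^9$.

Let $\beta_1,\ldots,\beta_r$ be the given summands of $\gamma$. With $G:=b^{10}x_0\cdots x_{j-1}$, define
$$\theta_i:=\beta_i-\frac{\lfloor G\beta_i\rfloor}G\quad(1\le i\le r),\qquad\theta_0:=\gamma_j-\theta_1-\ldots-\theta_r.$$
Note that $G\theta_0\in\Z$ and $\theta_1+\ldots+\theta_r\le b^{-9}$. Hence all $\theta_i$ lie in $[0,b^{-4}]$ and have denominator at most $b^{20}$. For $i=0,\ldots,r$ in turn, take a prime $\ell\le b^2$ that divides none of the denominators chosen so far, apply Lemma \ref{tiny} to $\ell\theta_i$, and multiply the resulting set by $\ell$. Such a prime exists, as the earlier denominators have only $O(b\log^2b)$ prime factors in total. All the new denominators lie in $[b^4,b^{45}]$, and together with the $x_i$ they form the set $S$.

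For the last claim, replace the largest element $x\ge b^4$ by $2x,3x,6x$. After that the largest element $x$ is even, and replacing it by $\frac32x,3x$ adds one element and keeps the maximum even. Repeating this, we reach exactly $\lfloor C_0\log\log b\rfloor$ elements for a suitable absolute constant $C_0$, while staying below $b^{46}$.
\end{proof}

\section{Partitions with few parts}\label{few}
Here we construct a family of short partitions in which the number of parts and the sum of reciprocals stay constant, while the sum of $f$ runs through a whole interval.

\begin{theorem}\label{flex}
Fix $\delta\in(0,1)$. Let $n$ be large, put $Y:=n^{1/d}$, and let $Q\le Y$ be a positive integer. Then there are a positive integer $k_0\ll\log\log n$ and a positive rational $\rho\ll Y^{\delta-1}$ with the following properties.
\begin{enumerate}
\item $\rho$ is a sum of $O(1)$ rationals with denominators at most $Y^\delta$.
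\item Every $n'\in[\delta n,n]$ with $n'\equiv k_0f(0)\pmod g$ has an $(f,\rho)$-partition with exactly $k_0$ parts, in which each part has a divisor that is at least $Y^{1-\delta}$ and coprime to $Q$.
\end{enumerate}
\end{theorem}

We begin with two forms of Weyl's inequality.

\begin{lemma}\label{weyl}
For every positive integer $E$ there is a $K_0$ such that the following holds. Let $0<\tau<\frac12$, let $H\ge\tau^{-K_0}$ be an integer, and let $\phi$ be a real polynomial of degree at most $E$ in which $x^E$ has coefficient $\beta$.
\begin{enumerate}
\item If $\big|\sum_{x=1}^He(\phi(x))\big|\ge\tau H$, then $\|t\beta\|\le\tau^{-K_0}H^{-E}$ for some positive integer $t\le\tau^{-K_0}$.
\item If $0<\sigma\le\frac\tau4$ and $\|\phi(x)\|\le\sigma$ for at least $\tau H$ integers $x\in[1,H]$, then $\|t\beta\|\le\sigma\tau^{-K_0}H^{-E}$ for some positive integer $t\le\tau^{-K_0}$.
\end{enumerate}
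\end{lemma}

\begin{proof}
See Green and Tao \cite[Lemmas 4.4 and 4.5]{gt}.
\end{proof}

\begin{lemma}\label{bilinear}
For every positive integer $E$ there is a positive integer $K$ such that the following holds. Let $0<\tau<\frac12$, let $H\ge\tau^{-K}$ be an integer, and let
$$\phi(u,v)=\beta u^Ev^E+\phi_0(u)+\sum_{j=0}^{E-1}u^j\psi_j(v),$$
where $\beta$ is real and $\phi_0,\psi_j$ are arbitrary real functions. If $\big|\sum_{u,v=1}^He(\phi(u,v))\big|\ge\tau H^2$, then $\|t\beta\|\le\tau^{-K}H^{-2E}$ for some positive integer $t\le\tau^{-K}$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz in $u$,
$$\sum_{v,v'=1}^H\Big|\sum_{u=1}^He\big(\phi(u,v)-\phi(u,v')\big)\Big|\ge\tau^2H^3.$$
So we can fix $v'$ such that the inner sum has modulus at least $\frac12\tau^2H$ for at least $\frac12\tau^2H$ values of $v$. The phase is now a polynomial in $u$, in which $u^E$ has coefficient $\beta(v^E-v'^E)$. By the first part of Lemma \ref{weyl} and the pigeonhole principle, there is a single positive integer $t_1\le\tau^{-O(1)}$ such that
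$$\|t_1\beta(v^E-v'^E)\|\le\tau^{-O(1)}H^{-E}$$
for at least $\tau^{O(1)}H$ values of $v$. The exponents depend only on $E$. If $K$ is large enough, the second part of Lemma \ref{weyl} applies to this polynomial in $v$ and gives the claim.
\end{proof}

The next lemma shows that \eqref{cong} is the only congruence obstruction.

\begin{lemma}\label{local}
Let $R$ be a positive multiple of $g$. There is an integer $k_2$ such that, for every $a\equiv k_2f(0)\pmod g$, some set $T$ satisfies $|T|=k_2$, $\sum T^{-1}=1$ and $\sum f(T)\equiv a\pmod R$.
\end{lemma}

\begin{proof}
Put $f_0:=f-f(0)$ and $R':=d!R$. Modulo $R$, the values of $f_0$ have period $R'$ and generate the finite group $g\Z/R\Z$. Each element $a'$ of this group is therefore of the form $\sum f_0(T')$ for a set $T'$ with $\sum T'^{-1}<1$.

Write $R'(1-\sum T'^{-1})=\sum T''^{-1}$, where all elements of $T''$ exceed $1$ and all elements of $T'$. To do so, take consecutive integers for as long as possible and finish with the greedy algorithm. Then $T:=T'\cup R'T''$ satisfies $\sum T^{-1}=1$ and $\sum f_0(T)\equiv a'\pmod R$. Replacing the largest element $x$ of $T''$ by $x+1$ and $x(x+1)$ increases $|T|$ by one. So we may use the same cardinality $k_2$ for all $a'$.
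\end{proof}

For the remainder of this section, fix an integer $r\ge3$ with $\frac2{r+1}\le\delta$ and put
$$D:=2^{13},\qquad E:=Dd,\qquad Z:=Y^{1/(r+1)},\qquad U:=Z^{1/D}.$$
Thus $n=Z^{(r+1)d}=U^{(r+1)E}$. Let $b_2:=\lceil U^2\rceil$ and $b_1:=b_2^{47}$, and note that $b_1^{46}<Z$. For each positive integer $u\le U^2/8$ and $i\in\{1,2\}$, use Lemma \ref{rep} with $b=b_i$ to choose a set $S_i(u)$, of cardinality independent of $u$, such that
$$\sum S_i(u)^{-1}=\frac14-\frac1{8u}.$$
Given positive integers $u,v\le U^2/8$, put $w_0:=16uv$ and $w_{i+1}:=w_i(w_i+1)$. Let $\LL(u,v)$ be the list consisting of
$$\text{the elements of }S_1(u),\quad\text{the elements of }2uS_2(v),\quad w_0+1,\ \ldots,\ w_{12}+1,\ w_{13}.$$
Its length $k_1\ll\log\log n$ does not depend on $u$ or $v$. Since $\frac1{w_i}=\frac1{w_i+1}+\frac1{w_{i+1}}$, its sum of reciprocals is
$$\left(\frac14-\frac1{8u}\right)+\frac1{2u}\left(\frac14-\frac1{8v}\right)+\frac1{16uv}=\frac14.$$
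Given a set $\mathcal P$ of $O(1)$ primes in $[Z,2Z]$, we call $(u,v)$ admissible if the entries of $\LL(u,v)$ are distinct and none of them is divisible by a prime in $\mathcal P$.

\begin{lemma}\label{adm}
For every $u$, the pair $(u,v)$ is admissible for all but at most $U/u+O(\log\log n)$ values of $v$.
\end{lemma}

\begin{proof}
The elements of $2uS_2(v)$ are even and at most $b_1$, so they do not lie in $S_1(u)$. The numbers $w_i+1$ are distinct and odd, so they do not lie in $2uS_2(v)$. Each is strictly increasing in $v$, and thus lies in $S_1(u)$ for at most $k_1$ values of $v$. If $uv\ge U$, then $w_{13}>Z$ is larger than all other entries.

All elements of $S_1(u)$ and $2uS_2(v)$ are smaller than $Z$, and the other entries divide $w_{13}$. Now $w_{13}$ is a monic polynomial of degree $D$ in $16uv$, and $16uv<Z$. So each $\ell\in\mathcal P$ divides $w_{13}$ for at most $D$ values of $v$.
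\end{proof}

For an integer $M\in[Z^{r-1},(2Z)^{r-1}]$ we define
$$F_M(u,v):=\sum_{x\in\LL(u,v)}f(Mx).$$
The contribution of $S_1(u)$ depends only on $u$. That of $2uS_2(v)$ is a polynomial in $u$ of degree $d<E$, with coefficients depending on $v$. The other entries contribute a polynomial of degree $E$ in $uv$. Hence $\theta F_M$ has the shape required in Lemma \ref{bilinear}, with $\beta=16^EcM^d\theta$. Moreover, if $u,v\ll U$, then all entries except $w_{13}$ are $O(Z)$. As $M^dU^{2E}\asymp n$, it follows that
\begin{equation}\label{size}
F_M(u,v)=cM^d(16uv)^E+o(n)\qquad(u,v\ll U).
\end{equation}

Let $K$ be as in Lemma \ref{bilinear} and put $s:=4r(r+1)KE$. From now on, $\mathcal P$ consists of distinct primes $\ell_{j,i}\in[Z,2Z]$ with $0\le j\le s$ and $1\le i\le r$, and
$$M_{j,i}:=\frac{\ell_{j,1}\cdots\ell_{j,r}}{\ell_{j,i}}.$$

\begin{lemma}\label{prog}
There are $\zeta>0$ and a positive multiple $R$ of $g$, depending only on $f$ and $\delta$, such that the following holds for large $n$ and every choice of $\mathcal P$. There is an integer $n_0$ with $|n_0|\le\frac12\delta n$ such that, whenever $R\mid h$ and $|h|\le\zeta n$, we can write
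$$n_0+h=\sum_{j=1}^s\sum_{i=1}^rF_{M_{j,i}}(u_{j,i},v_{j,i})$$
with admissible pairs $(u_{j,i},v_{j,i})$.
\end{lemma}

\begin{proof}
Put $H:=\lfloor\eta U\rfloor$. By \eqref{size} we can fix $\eta>0$ so small that the double sum lies in $[-\frac12\delta n,\frac12\delta n]$ whenever all variables are at most $H$. Choose the pairs independently and uniformly among the admissible pairs in $[1,H]^2$, and let $\mu(x)$ be the probability that the double sum equals $x$. Then $\mu(n_0)\ge\frac1{2n}$ for some $n_0$ with $|n_0|\le\frac12\delta n$. We have
$$\mu(x)=\int_0^1\Psi(\theta)e(-x\theta)\,d\theta,\qquad\Psi:=\prod_{j=1}^s\prod_{i=1}^r\Phi_{j,i},$$
where $\Phi_{j,i}(\theta)$ is the average of $e(\theta F_{M_{j,i}}(u,v))$ over the admissible pairs in $[1,H]^2$. By Lemma \ref{adm}, this differs by $O(U^{-1}\log U)$ from the average over all of $[1,H]^2$.

Put $\tau_0:=U^{-1/(2rK)}$, so that $\tau_0^s=n^{-2}$. Suppose that $|\Psi(\theta)|\ge\tau^s$ for some $\tau\in[\tau_0,\frac12]$. Then there is a $j$ with $|\Phi_{j,i}(\theta)|\ge\tau$ for all $i$. Apply Lemma \ref{bilinear} with $\tau/2$ in place of $\tau$, and recall that $d!c\in\Z$ and $H^{2E}\asymp Z^{2d}$. We obtain positive integers $t_i\ll\tau^{-K}$ with
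$$\|t_iM_{j,i}^d\theta\|\ll\tau^{-K}Z^{-2d}.$$
With $t:=t_1\cdots t_r\ll\tau^{-rK}$, there are therefore integers $a_i$ such that
$$\left|t\theta-\frac{a_i}{M_{j,i}^d}\right|\ll\frac{\tau^{-rK}}n\le\frac{U^{1/2}}n\qquad(1\le i\le r).$$
These $r$ fractions are multiples of $(\ell_{j,1}\cdots\ell_{j,r})^{-d}\gg Z^d/n$, so they are all equal. Their common value is an integer, because $\gcd(M_{j,1},\ldots,M_{j,r})=1$. For a suitable constant $C_1\ge1$, we conclude that $\theta$ lies in
$$\MM(\tau):=\left\{\theta\in[0,1):\|t\theta\|\le\frac{C_1\tau^{-rK}}n\text{ for some positive integer }t\le C_1\tau^{-rK}\right\}.$$

The set $\MM(\tau)$ has measure at most $2C_1^2\tau^{-2rK}/n$, and $|\Psi|<\tau^s$ outside it. Splitting dyadically according to the size of $|\Psi|^{1/s}$, and using $s>2rK$, we get
$$\int_{[0,1)\setminus\MM(\tau)}|\Psi(\theta)|\,d\theta\ll\sum_{i\ge0}\frac{(2^{-i}\tau)^{s-2rK}}n+\tau_0^s\ll\frac\tau n+\frac1{n^2}.$$
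Fix $\tau$ so small that this integral is at most $\frac1{10n}$ for large $n$, and put $R:=g\cdot\lfloor C_1\tau^{-rK}\rfloor!$. If $R\mid h$ and $|h|\le\zeta n$, then $\|h\theta\|\le\zeta C_1\tau^{-rK}$ for all $\theta\in\MM(\tau)$. Hence
$$|\mu(n_0+h)-\mu(n_0)|\le\frac1{5n}+\frac{4\pi\zeta C_1^3\tau^{-3rK}}n<\frac1{2n}$$
if $\zeta$ is small enough, and so $\mu(n_0+h)>0$. None of the constants depends on the choice of $\mathcal P$.
\end{proof}

We do not know where this progression lies, or in which residue class. Two further sets will move it to the right place.

\begin{proof}[Proof of Theorem \ref{flex}]
Let $R$ and $\zeta$ be as in Lemma \ref{prog}. Take $k_2$ from Lemma \ref{local}, and fix one set $T$ for each of the relevant classes modulo $R$. At most $r+1$ primes in $[Z,2Z]$ divide $Q$. By the prime number theorem for arithmetic progressions, we can therefore choose all $\ell_{j,i}$ coprime to $Q$ and congruent to $1$ modulo $d!R$. Let $n_0$ be as in Lemma \ref{prog}, and define
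$$k_0:=(sr+1)k_1+k_2,\qquad\rho:=\frac1{4M_{0,1}}+\frac1{M_{0,2}}+\sum_{j=1}^s\sum_{i=1}^r\frac1{4M_{j,i}}.$$
As $M_{j,i}\ge Z^{r-1}\ge Y^{1-\delta}$, we have $\rho\ll Y^{\delta-1}$. The first property follows from partial fractions, since $2Z\le Y^\delta$.

Let $n'$ be given, so that $0\le n'-n_0\le2n$, and put $u:=\lceil U\rceil$. As $v$ runs from $1$ to a large constant multiple of $U$, the quantity $cM_{0,1}^d(16uv)^E$ increases from $o(n)$ to more than $2n$, in steps of size $O(n/U)$. By Lemma \ref{adm} and \eqref{size}, there is thus an admissible pair $(u,v)$ with
$$a:=n'-n_0-F_{M_{0,1}}(u,v)=o(n).$$
Lemma \ref{prog} with $h=0$ shows that $n_0\equiv srk_1f(0)\pmod g$, and hence $a\equiv k_2f(0)\pmod g$. Since $M_{0,2}\equiv1\pmod{d!R}$, one of our sets $T$ satisfies $\sum f(M_{0,2}T)\equiv a\pmod R$. Now $h:=a-\sum f(M_{0,2}T)$ is a multiple of $R$ of size $o(n)$. With the pairs that Lemma \ref{prog} provides for this $h$, consider
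$$A:=M_{0,1}\LL(u,v)\ \cup\ M_{0,2}T\ \cup\ \bigcup_{j=1}^s\bigcup_{i=1}^rM_{j,i}\LL(u_{j,i},v_{j,i}).$$
This union is disjoint, because the primes in $\mathcal P$ that divide an element determine its multiplier $M_{j,i}$. So $A$ is an $(f,\rho)$-partition of $n'$ with $k_0$ parts, and the multipliers are the required divisors.
\end{proof}

\section{Partitions with a prescribed number of parts}\label{prescribed}
We now come to our main theorem. After proving it, we examine to what extent its hypotheses are necessary.

\begin{theorem}\label{main}
For every $f$ and every $\epsilon\in(0,1)$ there is a constant $C$ with the following property. Let $\alpha=\frac pq\in[\epsilon,\epsilon^{-1}]$, let $n\ge C$ be an integer with $n\ge q^d(\log n)^{d+1+\epsilon}$, and put $X:=n^{1/d}/q$. Let $k$ be an integer with $n\equiv kf(0)\pmod g$ and
$$C\,\frac{\log n}{\log X}\log\log X\le k\le(1-\epsilon)\left(\frac n{c\lambda(\alpha)}\right)^{1/(d+1)}.$$
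Then $n$ has an $(f,\alpha)$-partition with exactly $k$ parts, all of which are at least $(1-\epsilon)k/(e^\alpha-1)$.
\end{theorem}

If $n\ge q^{d+\epsilon}$, then $\log X\gg\log n$ and we recover the range \eqref{range}. Two lemmas are still missing. The first removes the denominator $q$ at little cost. It combines a decomposition going back to Erd\H{o}s \cite{er} with the elimination of large primes used by Croot \cite{cr} and Martin \cite{ma}.

\begin{lemma}\label{denom}
Fix $\delta\in(0,1)$. Let $n$ be large, let $(\log n)^{1+\delta}\le W\le n$, and let $Q\le n$ be a positive integer with $Q\alpha\in\Z$. Then there is a set $S\subseteq[1,W]$ with $\sum S^{-1}\le\frac14$ and
$$|S|\ll\frac{\log n}{\log W}\log\log W,$$
such that the denominator of $\alpha-\sum(QS)^{-1}$ is squarefree, is at most $n^3$, and has no prime factor larger than $W$.
\end{lemma}

\begin{proof}
Put $b:=\lfloor W^{1/46}\rfloor$ if $W\ge(\log n)^{100}$, and $b:=\lfloor4\log n\rfloor$ otherwise. By the prime number theorem there is a product $V\in[8n,8nb]$ of $r\ll\log n/\log W$ distinct primes from $(b/2,b]$. Choose an integer $z\in[V/8,V/4]$ with $z\equiv(Q\alpha)V\pmod Q$ and put $\gamma:=z/V$. Then $V(\alpha-\gamma/Q)\in\Z$, so it suffices to find a suitable $S$ with $\sum S^{-1}=\gamma$. In the first case, partial fractions and Lemma \ref{rep} provide it.

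In the second case we use a theorem of Shparlinski \cite{sh}: for fixed $\kappa>0$, every residue modulo a large prime $\ell$ is a sum of the inverses of $O_\kappa(1)$ distinct integers in $[1,\ell^\kappa]$. With $b':=\lfloor b^{\delta/50}\rfloor$, this gives for each $\ell\mid V$ a set $S_\ell\subseteq[1,b']$ of size $O(1)$ with $\sum S_\ell^{-1}\equiv\ell\gamma\pmod\ell$. The sets $\ell S_\ell$ are disjoint subsets of $(b/2,W]$. The rational
$$\gamma':=\gamma-\sum_{\ell\mid V}\sum(\ell S_\ell)^{-1}=\gamma-o(1)$$
has a denominator dividing $\operatorname{lcm}(1,\ldots,b')$, so it is a sum of at most $b'$ rationals with denominators at most $b'$. Lemma \ref{rep} represents $\gamma'$ by $O(b'\log\log b')$ integers, all at most $b'^{46}<b/2$. Together with the sets $\ell S_\ell$ these form $S$, and $|S|\ll\log n/\log W$.
\end{proof}

The second lemma provides the bulk of the parts. It is a version of Croot's theorem on short intervals with a growing denominator and an exact number of terms. The switch between $2x$ and $\{3x,6x\}$ in its proof is in the spirit of the one used in \cite[Section 3]{wvd}.

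\begin{lemma}\label{dense}
Fix $\epsilon,\delta\in(0,1)$. There is a constant $C_2$ and, for every large $k$, a positive integer $L\le k^{1+\delta}$ tending to infinity with $k$, such that the following holds. For every $\beta\in[\frac\epsilon2,\epsilon^{-1}]$ with $L\beta\in\Z$ and every integer $t\in[\frac k2,k]$, there is a set $A$ with $|A|=t$, $\sum A^{-1}=\beta$,
$$A\subseteq\left[\frac{(1-\delta)t}{e^\beta-1},\,C_2L\right]\qquad\text{and}\qquad\sum_{a\in A}a^d\le(1+\delta)\lambda(\beta)t^{d+1}.$$
\end{lemma}

\begin{proof}
The main theorem of \cite{cr} states that, for a fixed rational $\gamma>0$ and $y\to\infty$, there is a set $I(\gamma,y)\subseteq\big(y,(e^\gamma+o(1))y\big]$ with sum of reciprocals $\gamma$. The reciprocals of all integers in this interval add up to $\gamma+o(1)$. So $I(\gamma,y)$ omits only $o(y)$ of them, and
\begin{equation}\label{croot}
|I(\gamma,y)|\sim(e^\gamma-1)y,\qquad\sum_{a\in I(\gamma,y)}a^d\sim\lambda(\gamma)\big((e^\gamma-1)y\big)^{d+1}.
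\end{equation}
We put $I(0,y):=\emptyset$. Let $b$ be an integer which is large in terms of $\epsilon$, $\delta$ and $d$, and let $k$ be large in terms of $b$. The implied constants in this proof do not depend on $b$. We only use the finitely many $\gamma\in[0,\epsilon^{-1}]$ with $b\gamma\in\Z$, and we fix $y_0\ge1$ such that $I(\gamma,y)\subseteq(y,3y]$ whenever $\gamma\le1$ and $y\ge y_0$.

Let $J$ be maximal with $(b/3)^J\le k/y_0$, and put $L:=b^J$. Then $L\le k^{1+\delta}$, as $b$ is large. The expansion of $\beta$ in base $b$ gives
$$\beta=\gamma_0+\frac1b+\sum_{j=1}^{J-1}\frac{\gamma_j}{b^j},$$
where all $b\gamma_j$ are integers, $\beta-\frac2b<\gamma_0<\beta$, and $0\le\gamma_j<1$ for $j\ge1$. With $z:=2k/(1-e^{-\epsilon/4})$, define
$$B_j:=b^jI(\gamma_j,3^{j+1}z/b^j)\subseteq(3^{j+1}z,3^{j+2}z]\qquad(1\le j<J).$$
Since $|B_j|\le3^{j+2}z/b^j$, these sets have $O(k/b)$ elements in total, and the sum of their $d$th powers is $O(k^{d+1}/b)$.

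To account for the term $\frac1b$, take $I:=I(\frac2b,z)\subseteq(z,\frac32z]$, which has $\asymp k/b$ elements. For each $x\in I$ we use either $2x$, or both $3x$ and $6x$. The sets $2I$, $3I$ and $6I$ are disjoint. So this produces a set $B'\subseteq(2z,9z]$ with sum of reciprocals $\frac1b$ and any desired cardinality between $|I|$ and $2|I|$.

Finally, define $y$ by
$$(e^{\gamma_0}-1)y=t-\sum_{j=1}^{J-1}|B_j|-\frac32|I|$$
and put $B_0:=I(\gamma_0,y)\subseteq(y,z]$. By \eqref{croot} we can choose $B'$ such that the disjoint union $A:=B_0\cup B'\cup B_1\cup\ldots\cup B_{J-1}$ has exactly $t$ elements. Then $\sum A^{-1}=\beta$ and
$$y=\big(1+O(1/b)\big)\frac t{e^\beta-1},\qquad\sum_{a\in A}a^d=\big(1+O(1/b)\big)\lambda(\beta)t^{d+1}.$$
By the maximality of $J$, all elements are at most $3^{J+1}z\le(z/k)y_0bL$, which is a constant multiple of $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
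Put $Y:=n^{1/d}$, $\sigma:=\frac1{4(d+1)}$ and $\delta:=\frac\epsilon{1000(d+1)}$. As $\log n\le X\le n$, we have
$$\Lambda:=\frac{\log n}{\log X}\log\log X\ge\log\log n.$$
In particular $k$ is large. The partition will be the union of four sets $A_1,\ldots,A_4$.

Let $Q\le\max(q,2Y^{1-\sigma})$ be the least multiple of $q$ with $Q\ge Y^{1-\sigma}$, and put
$$W:=\min\big(X^{d/(d+1+\epsilon/2)},\,Y^\delta\big).$$
The hypothesis $X^d\ge(\log n)^{d+1+\epsilon}$ gives $W\ge(\log n)^{1+\delta}$. We also have $\log W\asymp\log X$ and $Q^dW^{d+1}=o(n)$. With $S$ from Lemma \ref{denom}, the set $A_1:=QS$ therefore satisfies $|A_1|\ll\Lambda$ and $\sum f(A_1)=o(n)$.

Take $k_0$ and $\rho$ from Theorem \ref{flex}, and $L$ and $C_2$ from Lemma \ref{dense}. Since $k\ll Y^{1-4\sigma}$, we have $L\le Y^{1-3\sigma}$. Write
$$\alpha-\sum A_1^{-1}-\rho=\beta+\frac\gamma L,\qquad L\beta\in\Z,\quad1\le\gamma<2.$$
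Then $\alpha-o(1)\le\beta\le\alpha$. By Lemma \ref{denom}, the denominator of $\alpha-\sum A_1^{-1}$ is a product of $O(1)$ pairwise coprime integers, each at most $Y^{2\delta}$. Hence $\gamma$ is a sum of $O(1)$ rationals with denominators at most $b:=\lceil Y^{2\delta}\rceil$.

Fix an even integer $x_0\ge2C_2+8$, and subtract $\frac1{x_0},\frac1{x_0+2},\ldots$ from $\gamma$ until the remainder first drops below $\frac2{x_0}$. This takes $O(1)$ steps and leaves at least $\frac1{x_0}$, so Lemma \ref{rep} applies to the remainder. The integers it provides exceed $x_0/2$, and those up to $b$ are odd, so they differ from the even integers just used. Multiplying all these integers by $L$, we obtain a set $A_2$ with
$$\sum A_2^{-1}=\frac\gamma L,\qquad|A_2|\ll\log\log n,\qquad A_2\subseteq(C_2L,Lb^{46}]\subseteq(C_2L,Y^{1-2\sigma}].$$
In particular $\sum f(A_2)=o(n)$.

Put $t:=k-k_0-|A_1|-|A_2|=k-O(\Lambda)$, where the implied constant does not depend on $C$. For large enough $C$ we have $t\ge(1-\delta)k$. Let $A_3$ be the set that Lemma \ref{dense} provides for $\beta$ and $t$. Its elements are at least $(1-\delta)^2k/(e^\alpha-1)\ge(1-\epsilon)k/(e^\alpha-1)$, and
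$$\sum f(A_3)\le(1+2\delta)c\lambda(\alpha)k^{d+1}\le\left(1-\frac\epsilon2\right)n.$$

The sets $A_3$, $A_2$ and $A_1$ lie in disjoint intervals, in this order, and $f$ is positive on all of them. So $n':=n-\sum f(A_1\cup A_2\cup A_3)$ lies in $[\delta n,n]$, and
$$n'\equiv kf(0)-(k-k_0)f(0)\equiv k_0f(0)\pmod g.$$
Let $A_4$ be the $(f,\rho)$-partition of $n'$ from Theorem \ref{flex}. Each of its elements has a divisor $M\ge Y^{1-\delta}$ coprime to $Q$. Such an element exceeds everything in $A_2\cup A_3$, and it does not lie in $QS$ because $M>W$. Therefore $A_1\cup A_2\cup A_3\cup A_4$ is an $(f,\alpha)$-partition of $n$ with exactly $k$ parts, and its smallest part lies in $A_3$.
\end{proof}

The next theorem collects the converse statements. Its second part rests on a classical estimate, and its third part adapts the proof of Theorem 2 in \cite{wvd}.

\begin{theorem}\label{sharp}
Fix $\epsilon\in(0,1)$, and let $A$ be an $(f,\alpha)$-partition of $n$ with $k$ parts, where $\alpha=\frac pq\in[\epsilon,\epsilon^{-1}]$.
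\begin{enumerate}
\item We have $\min A\le\frac k{e^\alpha-1}+1$, and $n\ge(1-o(1))c\lambda(\alpha)k^{d+1}$ as $k\to\infty$.
\item If $\alpha$ is fixed, or if $\alpha=1-\frac1q$ with $q$ arbitrary, then $k\ge\big(\frac1{\log2}-o(1)\big)\log\log n$ as $n\to\infty$.
\item If $q$ is a large prime, then there is a set of $O(\sqrt q)$ numerators, independent of $n$, such that for all other $p$ we have $n\gg q^d(\log q)^{d+1}$ and $k\gg\log n/\log X$, where $X:=n^{1/d}/q$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $m:=\min A\ge2$, then $\alpha\le\log\frac{m+k-1}{m-1}$, which gives the first inequality. Next, put $y:=k/(e^\alpha-1)$ and let $I$ be the set of integers in $[y,e^\alpha y]$. Then $|I|=k+O(1)$ and $\sum I^{-1}=\alpha+O(1/k)$. Choose $0<\xi\ll k^{d+1}$ and $\xi'\ll k^d$ such that the convex function $\phi(x):=x^d+\xi/x-\xi'$ vanishes at $y$ and $e^\alpha y$. It is non-positive on $I$ and positive at all other positive integers, so $\sum\phi(A)\ge\sum\phi(I)$. Thus
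$$\sum_{a\in A}a^d\ge\sum_{a\in I}a^d-O(k^d)=\lambda(\alpha)k^{d+1}-O(k^d).$$
As $f(x)\ge(c-\eta)x^d-O_\eta(1)$ for every $\eta>0$, the first part follows.

If $\frac pq=\frac1{x_1}+\ldots+\frac1{x_k}$ with $x_1\le\ldots\le x_k$, then $x_{j+1}\le kqx_1\cdots x_j$ for $0\le j<k$. Hence $x_k\le(kq)^{2^{k-1}}$. Since $n\ll k(\max A)^d$, this proves the second part for fixed $\alpha$. For $\alpha=1-\frac1q$, add the term $\frac1q$ and apply the same bound to the resulting representation of $1$.

For the third part, call a set $B$ of positive integers small if $\prod_{x\in B}x\le q^{1/4}$ or $\sum_{x\in B}x^d\le T:=c_1(\log q)^{d+1}$. The number of sets of the first kind is at most $q^{1/2}\prod_{x\ge1}(1+x^{-2})\ll\sqrt q$. With $\theta:=T^{-d/(d+1)}$, the number of sets of the second kind is at most
$$e^{\theta T}\prod_{x\ge1}\big(1+e^{-\theta x^d}\big)=\exp\big(O(T^{1/(d+1)})\big)\le\sqrt q,$$
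provided that the constant $c_1>0$ is small enough.

Now take $B:=\{a/q:a\in A,\ q\mid a\}$. If $B$ is small, then it contains no multiple of $q$, and $p\equiv\sum B^{-1}\pmod q$. Outside a set of $O(\sqrt q)$ numerators, $B$ is therefore not small. On the other hand $\sum_{a\in A}a^d\ll n$, so that $\sum_{x\in B}x^d\ll X^d$. It follows that $X^d\gg(\log q)^{d+1}$ and $k\log X\gg\log q$. Since $\log n=d\log q+d\log X$, we are done.
\end{proof}

So in Theorem \ref{main} the upper limit on $k$, the size of the smallest part and the exponent $d+1$ of $\log n$ are all sharp up to $\epsilon$. The lower limit on $k$ has the right order when $n\ge q^{d+\epsilon}$, and for smaller $n$ it is sharp up to the factor $\log\log X$. We do not know whether it can be replaced by $C(\log\log n+\log n/\log X)$ throughout.

\section[Thresholds]{Bounds on $n_{f,\alpha}$ and $n_{f,\alpha,m}$}\label{thresholds}
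We end by recording what the above means for the polynomials in Graham's conjecture. For $f(x)=x$, the last part of the following theorem is van Doorn's \cite[Theorem 3]{wvd}.

\begin{theorem}
Suppose that no prime divides all values of $f$.
\begin{enumerate}
\item For fixed $\alpha>0$ and $n\to\infty$, the least number of parts in an $(f,\alpha)$-partition of $n$ has order $\log\log n$, and the greatest number is asymptotic to $\big(n/(c\lambda(\alpha))\big)^{1/(d+1)}$.
\item For fixed $\epsilon\in(0,1)$ and all $\alpha=\frac pq\in[\epsilon,\epsilon^{-1}]$ we have $n_{f,\alpha}\ll q^d(\log2q)^{d+1+\epsilon}$. If $q$ is prime, then $n_{f,\alpha}\gg q^d(\log q)^{d+1}$ for all but $O(\sqrt q)$ of these $\alpha$.
\item For fixed $\alpha>0$ and $m\to\infty$ we have $n_{f,\alpha,m}\sim\frac c{d+1}\big(e^{(d+1)\alpha}-1\big)m^{d+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypothesis says that $\gcd(f(0),g)=1$. So for every $n$, one out of any $g$ consecutive values of $k$ satisfies \eqref{cong}. The lower limit in Theorem \ref{main} is $O(\log n)$, and for fixed $\alpha$ it is $O(\log\log n)$, while the upper limit is $\gg n^{1/(d+1)}$. For large $n$ we may therefore take $k$ within $g$ of either limit. Together with Theorem \ref{sharp} this gives the first part. It also gives the second, because $n\ge q^d(\log n)^{d+1+\epsilon}$ as soon as $n$ exceeds a suitable constant multiple of $q^d(\log2q)^{d+1+\epsilon}$.

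For the third part, put
$$N:=c\lambda(\alpha)\big((e^\alpha-1)m\big)^{d+1}=\frac c{d+1}\big(e^{(d+1)\alpha}-1\big)m^{d+1}.$$
By Theorem \ref{sharp}, a partition whose parts are all at least $m$ has $k\ge(e^\alpha-1)(m-1)$, and hence $n\ge(1-o(1))N$. Conversely, fix a small $\epsilon>0$ and let $n\ge(1-3\epsilon)^{-d-1}N$. If $m$ is large, Theorem \ref{main} with $k$ within $g$ of its upper limit gives an $(f,\alpha)$-partition of $n$ whose parts are all at least $m$.
\end{proof}

\end{document}
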